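\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
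\newcommand{\fq}{\mathfrak q}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\title[Holonomic rank for spherical varieties]{On the Holonomic Rank Problem for Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a flag variety, the local solutions of a tautological system are given by the middle homology of the complement of a hyperplane section. We extend this formula to spherical varieties with arbitrary singularities. For any variety with finitely many orbits, integrals over relative cycles are shown to be the solutions of a direct summand of the system. For every spherical variety, they are exactly the solutions in one eigenspace of the invariant differential operators. For wavefront varieties, which include all compactifications of reductive groups and symmetric spaces, there are no other solutions, and this determines the rank at every point. An example shows that the last statement fails for general spherical varieties, even for CY hypersurfaces and the full automorphism group.
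\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected linear algebraic group over $\C$, and $V$ a representation of $G$. Let $X\subset\PP V$ be an irreducible closed subvariety of dimension $n$ which is a finite union of $G$-orbits. It need not be smooth or normal. Write $X_0$ for the open orbit and $\partial X=X-X_0$. The group $\hat G=G\times\G_m$ acts on the cone $\hat X\subset V$, with open orbit $\hat X_0$ and boundary $\partial\hat X$. An element $x\in\hat\fg$ acts on $\C[V^*]$ by a vector field $Z(x)$, and on $\C[V]$ by a vector field $Z^*(x)$.

\begin{defn}\cite{LSY}\cite{LY}
Given a character $\beta$ of $\hat\fg$, the tautological system $\cM=\tau(\hat X,V,\hat G,\beta)$ consists of the following equations for a function $\Phi$ on $V^*$:
$$
(Z(x)+\beta(x))\Phi=0\quad(x\in\hat\fg),\qquad p(\partial)\Phi=0\quad(p\in I),
$$
where $I\subset\C[V]$ is the ideal of $\hat X$.
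\end{defn}

For $f\in V^*$, let $\Sol_f$ be the space of germs of holomorphic solutions at $f$. Put
$$
Y_f=X\cap\{f=0\},\qquad U_f=X-Y_f,\qquad \partial U_f=\partial X-Y_f.
$$

The motivating example is the {\it CY case}. Here $X'$ is a projective $G$-variety with canonical Gorenstein singularities, $V=\Gamma(X',\omega_{X'}^{-1})^*$, the anticanonical system defines a birational morphism $X'\to X\subset\PP V$, and $\beta=(0;1)$. For smooth $X'$, the periods of the Calabi--Yau hypersurfaces in $X'$ solve $\cM$ \cite{LY}. The holonomic rank problem is to determine $\Sol_f$, and so to measure how far the periods are from being all the solutions.

We summarize earlier work on the problem. For a flag variety $X$ in the CY case, Bloch, Huang, Lian, Srinivas and Yau \cite{BHLSY} conjectured that
\begin{equation}\label{old}
\dim\Sol_f=\dim H^n(X-Y_f)\qquad\text{for all } f\in V^*,
\end{equation}
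and proved it under a surjectivity hypothesis (Theorem 1.4 there). Huang, Lian and Zhu \cite{HLZ} removed the hypothesis. G\"orlach, Reichelt, Sevenheck, Steiner and Walther \cite{GRSSW} then treated flag varieties with arbitrary very ample line bundles; see also \cite{GRSW}.

For a Fano manifold which is not homogeneous, \cite{HLZ} expresses $\Sol_f$ through the solution complex of $\cD_X/\cD_X\fg$, which then has to be identified. Huang, Lian, Yau and Zhu \cite{HLYZ} did this for toric manifolds, and for full flag varieties under a Borel subgroup. In these cases, and for the larger groups acting there, all solutions are integrals over chains with boundary on $\partial X$. They asked when the resulting {\it chain integral map} is an isomorphism. It is observed in \cite{HLYY} that their argument applies to log homogeneous manifolds. Singular toric varieties are covered by GKZ theory \cite{GKZ}\cite{SW}\cite{LZ}. For compactifications of reductive groups, Kapranov \cite{Ka} studied Euler integrals and bounded the generic rank by the degree of $X$. Related bounds are in \cite{LSY}\cite{FL}.

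In this paper we treat spherical varieties, with no condition on the singularities of $X$ or $\partial X$. We first specify the parameters.

Assume that $\beta$ is a complex linear combination of characters of $\hat G$, as is automatic for reductive $G$. Let $b$ be its value on the generator of $\Lie\G_m$. Assume also that $\hat X_0$ carries a nonzero multivalued top form $\Omega$ with
\begin{equation}\label{Omega}
\Lie_{Z^*(x)}\Omega=-\beta(x)\Omega\qquad(x\in\hat\fg).
\end{equation}
This is an affine linear condition on $\beta$, defined over $\Q$. Hence $\Omega$ is a root of an algebraic pluricanonical form, times complex powers of units on $\hat X_0$. Now take a $\hat G$-stable prime divisor $\{z_1=0\}$ on a normal $\hat G$-variety mapping birationally to $\hat X$. Near its general point,
$$
\Omega=(\text{unit})\cdot z_1^{a}\,\frac{dz_1}{z_1}\wedge dz_2\wedge\cdots\wedge dz_{n+1}.
$$
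We call $a\in\C$ the {\it exponent} of the divisor.

\begin{defn}
We say that $\beta$ is {\it admissible} if it satisfies the two assumptions above and no exponent lies in $\Q_{\le0}$.
\end{defn}

The divisor obtained by blowing up the vertex has exponent $b$. In the CY case $\beta$ is always admissible, because $\Omega$ is the canonical volume form on the total space of $\omega_{X'}$ and its exponents are positive integers. For a flag variety, admissibility means that $\Omega$ exists and $b>0$. This covers the nonzero systems in the main theorem of \cite{GRSSW}.

Let $E$ be the Euler field on $V$. Then $\Omega_f=i_E\Omega/f^b$ is a multivalued top form on $X_0-Y_f$. Its branches span a local system $\LL_f$, which is trivial in the CY case. The chain integral map is
\begin{equation}\label{chain}
H_n(U_f,\partial U_f;\LL_f)\to\Sol_f,\qquad C\mapsto\Big(f'\mapsto\int_C\Omega_{f'}\Big).
\end{equation}
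The integral converges if the exponents have positive real parts. In general it is regularized as in section \ref{sec-chain}.

\begin{thm}\label{general}
Let $\beta$ be admissible. Then \eqref{chain} is injective for every $f\in V^*$. Its image is the solution space at $f$ of a direct summand of $\cM$ which does not depend on $f$.
\end{thm}

We call $X$ {\it spherical} if $G$ is reductive and a Borel subgroup has a dense orbit. Following \cite{SV}, it is {\it wavefront} if its valuation cone is the image of the antidominant chamber. This is a property of $X_0$ alone. It holds for flag varieties, tori, reductive groups under the two-sided action, and all symmetric spaces. It also holds for horospherical varieties, once $G$ is enlarged by the torus of equivariant automorphisms.

Let $\cA$ be the algebra of $\hat G$-invariant differential operators on $\hat X$. It acts on $\Sol_f$ through the Fourier transform. The formal adjoint of $A\in\cA$ multiplies $\Omega$ by a constant $\psi_0(A)$. Our main result is

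\begin{thm}\label{main}
Let $X$ be spherical, $\beta$ admissible, and $f\in V^*$ arbitrary.
\begin{itemize}
\item[(a)] The chain integral map is an isomorphism from $H_n(U_f,\partial U_f;\LL_f)$ onto
$$
\{\Phi\in\Sol_f\ :\ A\Phi=\psi_0(A)\Phi\ \text{ for all }A\in\cA\}.
$$
\item[(b)] If $X$ is wavefront, then
$$
\Sol_f\cong H_n(U_f,\partial U_f;\LL_f).
$$
The same holds for any larger connected group acting on $(V,X)$, with its own boundary $\partial X$, and for any admissible extension of $\beta$.
\end{itemize}
\end{thm}

For a flag variety, (b) is \eqref{old} together with the rank formula of \cite{GRSSW}. It also has the following consequences.

\begin{cor}\label{cor}
In the situation of Theorem \ref{main}(b):
\begin{itemize}
\item[(a)] In the CY case, if $X$ has no invariant divisor then \eqref{old} holds.
\item[(b)] If $X_0$ is affine, the generic rank of $\cM$ is $(-1)^n\chi(X_0-Y_f)$ for general $f$.
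\end{itemize}
\end{cor}

Part (a) applies, for instance, to odd symplectic Grassmannians. Part (b) gives the exact rank for Kapranov's varieties under the two-sided action.

One would like Theorem \ref{main}(b) to hold for all spherical varieties, at least in the CY case with the full automorphism group. It does not.

\begin{thm}\label{counter}
There is a smooth projective spherical sixfold $X'$, with base point free and birational anticanonical system, such that for $G=\Aut^0X'$, $\beta=(0;1)$ and general $f$,
$$
\dim\Sol_f\ge\dim H_6(U_f,\partial U_f)+21.
$$
\end{thm}

Thus the eigenvalue equations in Theorem \ref{main}(a) cannot be omitted. We give a finite list containing the other eigenvalues of $\cA$, but we do not compute their multiplicities. The sixfold is weak Fano, and we do not know an example with $\omega_{X'}^{-1}$ ample and $G=\Aut^0X'$.

\section{Solution sheaf and a D-module on the cone}

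From now on $\beta$ is admissible. We use \cite{HTT} for standard facts on D-modules. Let $R=\C[V]/I$, let $\cD$ be the Weyl algebra of $V$, and put $\theta_x=Z^*(x)-\beta(x)$. For the generator of $\Lie\G_m$ this operator is $-(E+b)$. Define right $\cD$-modules
$$
\cR=\cD/I\cD,\qquad \cP=\cR\Big/\sum_{x\in\hat\fg}\theta_x\cR.
$$
For smooth spherical varieties, modules of this kind are studied in \cite{LW}.

The rule $\hat Ae^{\bra f,v\ket}=Ae^{\bra f,v\ket}$ defines an anti-isomorphism $A\mapsto\hat A$ from $\cD$ to the Weyl algebra of $V^*$, and it carries $\cP$ to $\cM$. A differential operator on $R$ lifts to an element of $\cD$ preserving $I$, so it acts on $\cR$ by left multiplication. In particular $\cA$ acts on $\cP$, and hence on $\cM$ and $\Sol_f$.

For a left $\cD$-module $K$ we have
$$
\cP\otimes_\cD K=H_0(\hat\fg,R\otimes_{\C[V]}K),
$$
where $x\in\hat\fg$ acts by $\theta_x$. Our assumptions make $\cM$ regular holonomic \cite{LSY}\cite{HLZ}, so the algebraic rank formula applies.

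\begin{thm}[{\cite[Theorem 2.9]{BHLSY}}]\label{Lie}
We have $\Sol_f\cong H_0(\hat\fg,Re^f)^*$. A linear form $\ell$ corresponds to the solution $f+g\mapsto\sum_k\ell(g^ke^f)/k!$.
\end{thm}

The next lemma replaces $e^f$ by $f^{-b}$. For $b=1$ this device is from \cite[\S2]{HLZ}. Put $K_f=\C[V][1/f]f^{-b}$.

\begin{lem}\label{Mellin}
The map
$$
m(\phi e^f)=(-b)(-b-1)\cdots(-b-k+1)\,\phi f^{-b-k}\qquad(\deg\phi=k)
$$
induces an isomorphism $H_0(\hat\fg,Re^f)\cong\cP\otimes_\cD K_f$, which commutes with all endomorphisms of $\cP$.
\end{lem}
\begin{proof}
Let $A\in\cD$ have degree $0$ and $\phi\in\C[V]$ have degree $k$. There are $\phi_i$ of degree $k+i$ such that $A(\phi F(f))=\sum_i\phi_iF^{(i)}(f)$ for every function $F$ of one variable. Taking for $F$ first $e^t$, and then the $k$th derivative of $t^{-b}$, we see that $m$ commutes with $A$. This applies to the $\theta_x$.

It also applies to endomorphisms of $\cP$. Indeed, right multiplication by $E+b$ acts on the degree $d$ part of $\cP$ by $-d$. So an endomorphism sends $1$ to the class of an operator of degree $0$.

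Finally, $(E+b)(\phi e^f)=((k+b)\phi+f\phi)e^f$, and $k+b\ne0$. Hence $Re^f/(E+b)Re^f$ is the direct limit of the maps $R_k\to R_{k+1}$, $\phi\mapsto-f\phi/(k+b)$. The map $m$ identifies this limit with $\cO(U_f)f^{-b}$, which is the cokernel of $E+b$ on $R[1/f]f^{-b}$. Now take $\fg$-coinvariants.
\end{proof}

Let $j:\hat X_0\to V$ be the inclusion. Let $\cL=\cO_{\hat X_0}\Omega$ be the right D-module on which a vector field $\xi$ acts by $-\Lie_\xi$. It is a regular connection of rank one, and \eqref{Omega} says that $\Omega\theta_x=0$.

\begin{lem}\label{holonomic}
The module $\cP$ is holonomic. On $V-\partial\hat X$ it is the direct image of $\cL$. Each simple quotient of $\cP$ is supported on the closure of an orbit, and is the direct image of a connection along that orbit.
\end{lem}
\begin{proof}
The ideal $I$ and the symbols of the $\theta_x$ vanish on the characteristic variety of $\cP$. So it lies in the union of the conormal bundles of the finitely many orbits. This gives the first and last assertions. On $\hat X_0$ the $Z^*(x)$ span the tangent bundle. Thus $\cD_{\hat X_0}/\sum\theta_x\cD_{\hat X_0}$ is generated by $1$ over $\cO$, and the surjection $1\mapsto\Omega$ onto $\cL$ is an isomorphism.
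\end{proof}

\section{From the D-module to relative homology}\label{sec-chain}

This section contains the proof of Theorem \ref{general}.

The complex $j_!\cL$ lies in degrees $\le0$. Put $\cJ=H^0(j_!\cL)$. For a holonomic module $M$ supported on $\hat X$, adjunction gives
\begin{equation}\label{adj}
\Hom(\cJ,M)=\Hom(\cL,M|_{\hat X_0}).
\end{equation}
In particular $\cJ$ has no nonzero quotient supported on $\partial\hat X$.

Choose an equivariant resolution $\tilde X\to X$ which is an isomorphism over $X_0$, and such that $\tilde X-X_0$ is a simple normal crossing divisor. Let $\cX$ be the total space of the pullback of $\cO(-1)$. It has a proper map $\pi:\cX\to V$ and an open embedding $\tilde\jmath:\hat X_0\to\cX$. The complement $\Delta$ of $\hat X_0$ has simple normal crossings, and its components are $\hat G$-stable.

The line bundle $\cO_\cX\Omega\otimes\omega_\cX(\Delta)^{-1}$ has a logarithmic connection, whose residues are the exponents $a_i$ of the components of $\Delta$. Let $\cC^\bullet$ be its logarithmic de Rham complex, shifted so that the last term $\cO_\cX\Omega$ has degree $0$. The following lemma is standard, cf.\ \cite{De}.

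\begin{lem}\label{log}
(a) The analytic complex $\cC^\bullet$ is acyclic at the points of $\Delta$.

(b) The complex $\cC^\bullet\otimes_\cO\cD_\cX$ is a resolution of
$$
\cO_\cX\Omega\otimes_{\cD_\cX(\log\Delta)}\cD_\cX\cong\tilde\jmath_!\cL.
$$
\end{lem}
\begin{proof}
In local analytic coordinates, both are Koszul complexes for the commuting operators $z_i\partial_i+a_i$ and the $\partial_k$ in the remaining directions. Since $a_i\notin\Z_{\le0}$, the operator $z_i\partial_i+a_i$ is bijective on convergent power series. This gives (a).

In (b), exactness holds because the symbols form a regular sequence. The cokernel is an external product of modules $\cD/\partial\cD$ and $\cD/(z\partial+a)\cD$ in one variable. For $a\notin\Z_{\le0}$ the dual of the latter is $\cD/\cD(z\partial+a)=\C[z^{\pm1}]z^{-a}$, which is the full direct image from $z\ne0$.
\end{proof}

We define a map $s:\cR\to\cJ$ as the composition
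$$
\cR\to\Gamma(\cX,\cO)\otimes_{\C[V]}\cD=H^0\pi_+\cD_\cX\to H^0\pi_+\tilde\jmath_!\cL=\cJ,
$$
where the second arrow is induced by $1\mapsto\Omega\otimes1$. For reductive monoids, a related surjection is used in \cite{FL} to bound ranks.

\begin{prop}\label{split}
(a) Let $A$ be a differential operator on $R$ which extends to a section of $\cD_\cX(\log\Delta)$ and satisfies $\Omega A=0$ in $\cL$. Then $s\circ A=0$.

(b) The map $s$ induces a split surjection $s:\cP\to\cJ$. Its kernel $\cP'$ is supported on $\partial\hat X$.
\end{prop}
\begin{proof}
The equation $\Omega A=0$ holds in the line bundle $\cO_\cX\Omega$, since it holds on a dense open set. So the map $\cD_\cX\to\tilde\jmath_!\cL$ vanishes on the image of left multiplication by $A$. Applying $\pi_+$ gives (a).

The $Z^*(x)$ are tangent to $\Delta$, so (a) applies to the $\theta_x$. Thus $s$ factors through $\cP$. On $\hat X_0$ it is the isomorphism of Lemma \ref{holonomic}. By \eqref{adj}, the inverse isomorphism extends to a map $\iota:\cJ\to\cP$. The endomorphism $s\iota$ is the identity on $\hat X_0$, so it is the identity by \eqref{adj} again.
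\end{proof}

Write $H^i(U_f,\partial U_f;\LL_f^\vee)$ for the cohomology of $U_f$ with coefficients in the extension by zero of $\LL_f^\vee$. Its dual is $H_i(U_f,\partial U_f;\LL_f)$. Classes in the latter are represented by locally finite cycles in $X_0-Y_f$, with coefficients in $\LL_f$, whose closures in $U_f$ are compact.

Let $\tilde U_f\subset\tilde X$ be the preimage of $U_f$. Then $\cX_f=\{f\ne0\}\subset\cX$ is $\G_m\times\tilde U_f$, with $f$ as coordinate on the first factor, and
\begin{equation}\label{product}
f^{-b}\Omega=\frac{df}{f}\wedge\Omega_f.
\end{equation}
So the exponents of $\Omega_f$ on $\tilde U_f$ are among the $a_i$, and Lemma \ref{log}(a) holds for its logarithmic de Rham complex too. Hence each $\phi\in\cO(U_f)$ defines a class $[\phi\Omega_f]\in H^n(U_f,\partial U_f;\LL_f^\vee)$. We define
\begin{equation}\label{series}
\int_C\Omega_{f+g}=\sum_{k\ge0}\binom{-b}{k}\big\bra C,[(g/f)^k\Omega_f]\big\ket.
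\end{equation}
If the exponents have positive real parts, the pairing is ordinary integration, and \eqref{series} is the Taylor expansion of the ordinary integral.

\begin{prop}\label{deRham}
There is an isomorphism
$$
\cJ\otimes_\cD K_f\cong H^n(U_f,\partial U_f;\LL_f^\vee),
$$
under which $s\otimes1$ sends $\phi f^{-b}$ to $[\phi\Omega_f]$, for $\phi\in\cO(U_f)$.
\end{prop}
\begin{proof}
By right exactness, the projection formula and Lemma \ref{log}(b),
$$
\cJ\otimes_\cD K_f=H^0(\pi_+\tilde\jmath_!\cL\otimes^L_\cD K_f)=\mathbb H^0(\cX_f,\cC^\bullet f^{-b}).
$$
The map $\cD_\cX\to\tilde\jmath_!\cL$ is the inclusion of the last term of $\cC^\bullet\otimes\cD_\cX$. So $s\otimes1$ sends $\phi f^{-b}$ to the class of the top form $\phi f^{-b}\Omega$.

All the modules are regular, so the hypercohomology may be computed analytically. By Lemma \ref{log}(a) and \eqref{product}, it equals
$$
H^{n+1}(\G_m\times U_f,\ \G_m\times\partial U_f;\ \LL_f^\vee).
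$$
A constructible sheaf on the affine variety $U_f$ has no cohomology above degree $n$. The K\"unneth formula therefore leaves only the summand $[df/f]\otimes H^n(U_f,\partial U_f;\LL_f^\vee)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Theorem \ref{Lie}, Lemma \ref{Mellin} and the two propositions give a split exact sequence
\begin{equation}\label{ses}
0\to H_n(U_f,\partial U_f;\LL_f)\to\Sol_f\to(\cP'\otimes_\cD K_f)^*\to0.
\end{equation}
By the formula for $m$, the first map sends $C$ to the series \eqref{series}, which therefore converges. Its image is the solution space of the summand of $\cM$ corresponding to $\cJ$.
\end{proof}

\begin{cor}\label{larger}
Suppose $\cP'=0$. Then \eqref{chain} is an isomorphism for all $f$. Moreover $\cP'=0$ for any larger connected group acting on $(V,X)$ and any admissible extension of $\beta$.
\end{cor}
\begin{proof}
The first claim follows from \eqref{ses}. The module $\cP'$ of the larger group is a quotient of $\cP=\cJ$ supported on $\partial\hat X$, so it is zero.
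\end{proof}

\begin{cor}\label{boundary}
Let $W\subset\partial X$ be a closed $G$-stable subvariety. Every solution of $\tau(\hat W,V,\hat G,\beta)$ solves $\cM$, and no nonzero one is a chain integral.
\end{cor}
\begin{proof}
The module $\cP_W$ attached to $W$ is a quotient of $\cP$, and $\iota(\cJ)$ maps to zero in it by \eqref{adj}. So the solutions in question vanish on $\iota(\cJ)\otimes K_f$. A nonzero chain integral does not, since $s\iota=1$.
\end{proof}

\section{Spherical varieties and their boundary orbits}

In this section and the next, $X$ is spherical. Here we find the orbits that can support a quotient of $\cP$, and prove Theorem \ref{main}(b). General references are \cite{K1}\cite{Ti}.

Fix a maximal torus and a Borel subgroup $T\subset B\subset\hat G$. The $\hat G$-module $R$ is multiplicity free, and its highest weights form a finitely generated monoid $\Gamma$. Put $\Lambda=\Z\Gamma$. Choose highest weight vectors $h_\lambda$ with $h_\lambda h_\mu=h_{\lambda+\mu}$. An invariant valuation $v$ of $\C(\hat X)$ is determined by the linear form $\bra\lambda,v\ket=v(h_\lambda)$. These forms make up the valuation cone $\cV\subset\Hom(\Lambda,\Q)$, which contains the image of the antidominant chamber.

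Let $O\subset\hat X$ be an orbit, and put
$$
\Gamma_O=\{\lambda\in\Gamma:h_\lambda|_O\ne0\}.
$$
Choose generators $\lambda_i$ of $\Gamma_O$, and lift the $h_{\lambda_i}$ to highest weight vectors $h_i\in\C[V]$. Let $h=\prod h_i$. Let $Q=Q_uL$ be the parabolic subgroup stabilizing $\C h$, with $T\subset L$. The roots of $L$ are those orthogonal to $\Gamma_O$. Let $2\rho_O$ be the sum of the roots of $Q_u$, and put
$$
\lambda_O=\beta-2\rho_O.
$$
For the open orbit we write $P,\rho_0,\lambda_0$ in place of $Q,\rho_O,\lambda_O$. Note that $P\subset Q$.

We apply the local structure theorem \cite{BLV}\cite{K2} to $V$. It gives a smooth affine $L$-stable subvariety $S_V$ such that the action map
\begin{equation}\label{LST}
Q_u\times S_V\to V_h=\{h\ne0\}
\end{equation}
is an isomorphism. Put $S=S_V\cap\hat X$ and $T_O=S_V\cap\bar O$. Then $\C[S]=R[1/h]^{Q_u}$ is a multiplicity free $L$-module with highest weights $\Gamma+\Z\Gamma_O$. Likewise the highest weights of $\C[T_O]$ form the group $\Z\Gamma_O$, and these are characters of $L$. So $T_O$ is a torus with character lattice $\Z\Gamma_O$, on which $L$ acts transitively by translations.

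An operator $A\in\cA$ acts on $h_\lambda$ by a scalar $c_A(\lambda)$. This is a polynomial in $\lambda$, so it is defined for all $\lambda\in\Lambda_\C$.

\begin{prop}\label{key}
Let $q:\cP\to M$ be a simple quotient with support $\bar O$. Then
\begin{equation}\label{resonance}
\lambda_O\in\Gamma+\C\Gamma_O.
\end{equation}
If $q\circ A=\psi(A)q$ for a character $\psi$ of $\cA$, then $\psi(A)=c_A(\lambda_O)$.
\end{prop}
\begin{proof}
We first pass to the slice $S_V$. Under \eqref{LST}, $\cR$ becomes $\cD_{Q_u}\boxtimes\cR_S$, where $\cR_S=\C[S]\otimes_{\C[S_V]}\cD_{S_V}$. For $x\in\fq_u$, the $\theta_x$ are the right invariant vector fields on $Q_u$. The quotient by them is $\omega_{Q_u}\boxtimes\cR_S$, where $\omega_{Q_u}$ is generated by the invariant volume form $du$.

For $x\in\fl$, write $Z^*(x)=\zeta'_x+\zeta_x$, with $\zeta'_x$ tangent to $Q_u$ and $\zeta_x$ tangent to $S_V$. The form $du$ has weight $-2\rho_O$, so $du\cdot\zeta_x'=2\rho_O(x)\,du$. Hence $\cP|_{V_h}$ is a quotient of $\omega_{Q_u}\boxtimes\cP_S$, where
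$$
\cP_S=\cR_S\Big/\sum_{x\in\fl}(\zeta_x-\lambda_O(x))\cR_S.
$$
The module $\omega_{Q_u}$ is simple, with only scalar endomorphisms. So $M|_{V_h}=\omega_{Q_u}\boxtimes N$ for a nonzero quotient $N$ of $\cP_S$, supported on $T_O$.

For $\eta=\sum c_i\lambda_i\in\C\Gamma_O$, put $h_\eta=\prod h_i^{c_i}$. Consider the left $\cD_{S_V}$-module $K_\eta=\C[S_V]h_\eta$. We claim that $N\otimes K_\eta\ne0$ for some $\eta$, the tensor product being over $\cD_{S_V}$.

Let $N_0\subset N$ be the subspace killed by the ideal of $T_O$. By Kashiwara's theorem, $N_0$ is a nonzero finitely generated right $\cD_{T_O}$-module, and
$$
N\otimes K_\eta=N_0\Big/\sum_{x\in\fl}N_0(\zeta_x-\eta(x)).
$$
In $\cP_S$ we have $D\zeta_x=[D,\zeta_x]+\lambda_O(x)D$ for every operator $D$. So the right action of $\fl$ is locally finite on $\cP_S$, and hence on $N_0$. On $N_0$ it factors through $\Lie T_O$, whose dual is $\C\Gamma_O$. It follows that $N_0$ is generated over $\C[T_O]$ by a finite dimensional $\fl$-stable subspace. Thus $N_0$ is a direct sum of finite dimensional generalized weight spaces. Any weight $\eta$ that occurs proves the claim.

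For this $\eta$, the space $\cP_S\otimes K_\eta$ surjects onto $N\otimes K_\eta$, so it is nonzero. But it is the largest quotient of $\C[S]h_\eta$ on which $\fl$ acts by $\lambda_O$. Therefore $\lambda_O-\eta\in\Gamma+\Z\Gamma_O$, which gives \eqref{resonance}. Moreover $\cP_S\otimes K_\eta$ is the line spanned by $h_{\lambda_O}=h_{\lambda_O-\eta}h_\eta$.

Now lift $A\in\cA$ to an invariant element of $\cD$, which is possible because $\hat G$ is reductive. On $V_h$ it commutes with $Q_u$, so it has the form $\bar A+\sum\xi_iA_i$. Here the $\xi_i$ are left invariant vector fields on $Q_u$, and $\bar A\in\cD_{S_V}$ is the restriction of $A$ to $Q_u$-invariant functions. Since $Q_u$ is unimodular, $du\cdot\xi_i=0$. So $A$ acts on $\omega_{Q_u}\boxtimes\cP_S$ as $1\boxtimes\bar A$. On the line $\cP_S\otimes K_\eta$ the operator $\bar A$ acts by $c_A(\lambda_O)$. On its nonzero quotient $N\otimes K_\eta$ it acts by $\psi(A)$. The two numbers are therefore equal.
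\end{proof}

\begin{lem}\label{exponent}
We have $\lambda_0\in\Lambda_\C$. A stable divisor with valuation $v$ has exponent $-\bra\lambda_0,v\ket$.
\end{lem}
\begin{proof}
The union of $\hat X_0$ and the open orbit of the divisor is a smooth toroidal embedding. By the local structure theorem for such embeddings \cite{BLV}, \cite[\S29]{Ti}, it has an open subset $P_u\times\bar T$ meeting the divisor, where $\bar T$ is a toric variety with character lattice $\Lambda$. The form $du\wedge\bigwedge dt_i/t_i$ is a $B$-eigenvector of weight $-2\rho_0$, with a simple pole along the divisor. The ratio of $\Omega$ to this form is an eigenfunction of weight $2\rho_0-\beta=-\lambda_0$. So it is a constant multiple of the monomial $t^{-\lambda_0}$.
\end{proof}

\begin{lem}\label{positive}
Let $O\subset\partial\hat X$ satisfy \eqref{resonance}, and put $\mu_O=\lambda_O-\lambda_0$. Then $\mu_O$ is a sum of positive roots, $\mu_O\in\Lambda_\Q$, and $\bra\mu_O,v\ket>0$ for some $v\in\cV$.
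\end{lem}
\begin{proof}
The weight $\mu_O=2\rho_0-2\rho_O$ is the sum of the roots of $P_u$ which are not roots of $Q_u$. It is integral and lies in $\Lambda_\C$, so it lies in $\Lambda_\Q$.

The normalized blow-up of $\hat X$ along $\bar O$ contains a stable prime divisor dominating $\bar O$. Let $v$ be its valuation and $a$ its exponent. Then $v$ is nonnegative on $\Gamma$ and zero on $\Gamma_O$. By \eqref{resonance}, $\bra\lambda_O,v\ket\in\Z_{\ge0}$. By Lemma \ref{exponent},
$$
\bra\mu_O,v\ket=\bra\lambda_O,v\ket+a.
$$
Hence $a$ is rational, and admissibility forces $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Corollary \ref{larger}, it suffices to show that $\cP'=0$. If not, $\cP'$ has a simple quotient, which is also a quotient of $\cP$. By Proposition \ref{key}, some orbit $O\subset\partial\hat X$ satisfies \eqref{resonance}. Take $v$ as in Lemma \ref{positive}.

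The weight $\mu_O$ is trivial on $\G_m$, so a positive multiple of it is the weight of a $B$-eigenfunction in $\C(X)$. Since $X$ is wavefront, the restriction of $v$ to such functions is given by an antidominant coweight. As $\mu_O$ is a sum of positive roots, we get $\bra\mu_O,v\ket\le0$. This is a contradiction.
\end{proof}

The first paragraph of the proof gives more. For any spherical $X$, the conclusion of Theorem \ref{main}(b) holds as soon as none of the finitely many boundary orbits satisfies \eqref{resonance}.

\section{The action of invariant differential operators}

We now prove Theorem \ref{main}(a). An invariant differential operator on $\hat X_0$ preserves each irreducible summand of $\C[\hat X_0]$, so it preserves $R$. Thus $\cA$ is the algebra of all invariant differential operators on $\hat X_0$. Let $\rho$ be half the sum of the positive roots. We use Knop's Harish-Chandra isomorphism in the following form.

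\begin{thm}[\cite{K3}; see \cite{Br}\cite{K2} for (i)]\label{Knop}
There is a subgroup $W_X$ of the Weyl group, preserving $\rho+\Lambda_\C$, such that:
\begin{itemize}
\item[(i)] $W_X$ acts on $\Hom(\Lambda,\Q)$ as a reflection group, with $\cV$ as a closed chamber;
\item[(ii)] the polynomials $c_A$, $A\in\cA$, are exactly the functions $\lambda\mapsto p(\lambda+\rho)$, with $p\in\C[\rho+\Lambda_\C]^{W_X}$.
\end{itemize}
\end{thm}

\begin{lem}\label{principal}
For $A\in\cA$ we have $s\circ A=\psi_0(A)s$ and $\psi_0(A)=c_A(\lambda_0)$.
\end{lem}
\begin{proof}
Let $v$ be the valuation of a component of $\Delta$. The subspaces $\{v\ge k\}$ of $R$ are $\hat G$-submodules, so $A$ preserves them. If $A$ has order $r$, then for $\phi,g\in R$ with $g\neq0$,
$$
A(\phi/g)=\sum_{k=1}^{r+1}(-1)^{k-1}\binom{r+1}{k}g^{-k}A(g^{k-1}\phi).
$$
Hence $A$ does not decrease $v$ on $\C(\hat X)$. So it preserves $\cO_\cX$ and all powers of the ideals of the components of $\Delta$. This means that $A$ is a section of $\cD_\cX(\log\Delta)$.

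By definition $\Omega A=\psi_0(A)\Omega$. Proposition \ref{split}(a), applied to $A-\psi_0(A)$, gives the first assertion. For the second, compose $s$ with a simple quotient of $\cJ$. This quotient has support $\hat X$, and Proposition \ref{key} applies.
\end{proof}

\begin{lem}\label{separate}
Let $O\subset\partial\hat X$ satisfy \eqref{resonance}. Then the character $\psi_O:A\mapsto c_A(\lambda_O)$ differs from $\psi_0$.
\end{lem}
\begin{proof}
Otherwise Theorem \ref{Knop}(ii) gives $\lambda_O+\rho=w(\lambda_0+\rho)$ for some $w\in W_X$. Since $w$ fixes $\beta$, this says
$$
\mu_O=w(\rho-2\rho_0)-(\rho-2\rho_0).
$$
Fix a rational Weyl invariant inner product, and use it to identify $\Lambda_\Q$ with its dual. Let $y$ be the orthogonal projection of $\rho-2\rho_0$ to $\Lambda_\Q$. The projection commutes with $w$ and fixes $\mu_O$, so $\mu_O=wy-y$.

Now $\rho-\rho_0$ is a combination of roots of the Levi subgroup of $P$, so it is orthogonal to $\Lambda$. Hence $y$ is the projection of the antidominant weight $-\rho_0$, and so $y\in\cV$. Two points $y,v$ of one closed chamber of a finite reflection group satisfy $(wy,v)\le(y,v)$. Thus $\bra\mu_O,v\ket\le0$ for all $v\in\cV$, contrary to Lemma \ref{positive}.
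\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{principal}, $\cA$ preserves $\cP'$. By Lemma \ref{Mellin}, \eqref{ses} is then a sequence of $\cA$-modules, and $\cA$ acts on its first term by $\psi_0$.

Since $\cP'$ is holonomic, the commutative algebra $\cA$ acts on it through a finite dimensional quotient. Let $\psi$ be a character of that quotient. Then $\cP'/(\ker\psi)\cP'$ is nonzero, so it has a simple quotient $M$. The composite $q:\cP\to\cP'\to M$ satisfies $q\circ A=\psi(A)q$. Indeed this holds on $\cP'$, and both sides vanish on $\iota(\cJ)$ by \eqref{adj}.

By Proposition \ref{key}, $\psi=\psi_O$ for a boundary orbit $O$ satisfying \eqref{resonance}. By Lemma \ref{separate}, $\psi\ne\psi_0$. So $\psi_0$ does not occur in the last term of \eqref{ses}, and the first term is the whole $\psi_0$-eigenspace.
\end{proof}

\section{Chain integrals vs. period integrals}

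We now draw some consequences of the rank formula.

\begin{proof}[Proof of Corollary \ref{cor}]
The variety $\partial U_f$ is affine of dimension less than $n$. So there is an exact sequence
\begin{equation}\label{pair}
0\to H_n(U_f)\to H_n(U_f,\partial U_f)\to H_{n-1}(\partial U_f)\to H_{n-1}(U_f).
\end{equation}
If $\dim\partial X\le n-2$, then $H_{n-1}(\partial U_f)=0$. This proves (a).

For general $f$, the preimage of $Y_f$ in $\tilde X$ is smooth and transverse to the boundary strata. Poincar\'e--Verdier duality then gives
$$
H^i(U_f,\partial U_f;\LL_f^\vee)^*\cong H^{2n-i}(X_0,X_0\cap Y_f;\LL_f).
$$
The left side vanishes for $i>n$, because $U_f$ is affine. The right side vanishes for $i<n$, because $X_0$ is affine. So the dimension in degree $n$ is $(-1)^n$ times the Euler characteristic, which is $\chi(X_0-Y_f)$.
\end{proof}

When $X_0$ is a reductive group, this Euler characteristic is computed from the weight polytope in \cite{Ki}.

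For the rest of the section, $X$ is an anticanonically embedded Fano manifold and $\beta=(0;1)$. As in \cite{BHLSY}, $\cM$ is called {\it complete} if the periods span $\Sol_f$ whenever $Y_f$ is smooth. The next statement extends Corollary 6.2 there.

\begin{cor}
In the situation of Theorem \ref{main}(b), suppose that $X$ has no invariant divisor. Then $\cM$ is complete if and only if $H^n(X)_{prim}=0$.
\end{cor}
\begin{proof}
By Theorem \ref{main}(b) and \eqref{pair}, $\Sol_f=H_n(U_f)$. The periods are the image of the tube map $H_{n-1}(Y_f)\to H_n(U_f)$. Its cokernel is dual to the kernel of the residue map, which is $H^n(X)_{prim}$.
\end{proof}

\begin{exm}
Let $X=IG(k,2m+1)$, $2\le k\le m$, be an odd symplectic Grassmannian. It is horospherical \cite{Pa}, and wavefront under $Sp_{2m}\times\G_m$. The group $\Aut^0X$ has two orbits, and the closed one has codimension $2m+2-2k\ge2$. So \eqref{old} holds although $X$ is not homogeneous. Since $X$ has no odd cohomology, $\cM$ is complete whenever $\dim X$ is odd, for example for $IG(2,5)$.
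\end{exm}

Theorem \ref{general} also gives the rank formula for some varieties that are not spherical.

\begin{prop}
Let $G$ be arbitrary. Suppose that each $p\in\partial X$ is fixed by some $x\in\fg$ whose eigenvalues on $T_pX/T_p(Gp)$ are real, nonnegative and not all zero. Then $\Sol_f\cong H_n(U_f,\partial U_f)$ for all $f$.
\end{prop}
\begin{proof}
We show that $\cP'=0$. Let $M$ be a simple quotient of $\cP$ supported on the closure of an orbit $O\subset\partial\hat X$, and let $u\in M$ be the image of $1$. On a right module supported at the origin, $E$ has nonnegative eigenvalues. Since $u(E+1)=0$, we have $O\ne\{0\}$.

Near $O$, regard $M$ as a module on the manifold $\hat X-0$. Let $M_k$ be the subsheaf killed by the $(k+1)$st power of the ideal of $O$. Then $M_0$ is a connection on $O$, and $M_k/M_{k-1}=M_0\otimes\Sym^kN_O$, where $N_O$ is the normal bundle. The leading term of $u$ is nonzero at some $p\in O$.

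Choose $x\in\hat\fg$ such that $Z^*(x)$ vanishes at $p$ and has eigenvalues $\nu_i\ge0$, not all zero, on $N_{O,p}$. Since $\Omega$ is a volume form on $\hat X-0$, the number $-\beta(x)$ is the trace of $Z^*(x)$ on $T_p\hat X$. On the fiber of $M_0$ at $p$, the field $Z^*(x)$ acts by minus its trace on $T_pO$. So the eigenvalues of $\theta_x$ on the fiber of $M_k/M_{k-1}$ have the form $\sum(k_i+1)\nu_i$ with $k_i\ge0$. They are positive, which contradicts $u\theta_x=0$.
\end{proof}

The hypothesis holds for log homogeneous manifolds. It also holds for the quintic del Pezzo threefold and the Mukai--Umemura threefold, with $G=SL_2$. These are orbit closures in the spaces of binary forms of degree $d=6$ and $d=12$, and the boundary orbits are those of $[x^d]$ and $[x^{d-1}y]$ \cite{MU}. At the first point, all tangent weights of the diagonal torus have one sign. At the second, the normal space is a line of nonzero weight.

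\section{Extra solutions for \texorpdfstring{$Sp_4$}{Sp(4)}}

Extra solutions are easy to produce if the group is too small. For example, $\PP^n$ with $n\ge2$ is spherical under the subgroup $SL_n$ fixing a point $p$, and $1/f(p)$ solves the CY system of that group. By Corollary \ref{boundary} it is not a chain integral. Here we prove Theorem \ref{counter}, where the group is as large as possible. The open orbit will be $SO_5/GL_2$, a spherical variety which is not wavefront \cite{SV}.

Let $F$ be the variety of flags $\ell\subset\Pi\subset\C^4$, with $\dim\ell=1$ and $\dim\Pi=2$. Put $H=c_1(\ell^*)$ and $\Theta=c_1(\Pi^*)$, so that $-K_F=2H+3\Theta$. A symplectic form on $\C^4$ restricts on $\Pi$ to a section $z$ of $\cO(\Theta)$. Pull back the extension $0\to\ell\to\Pi\to\Pi/\ell\to0$ along $z^2:(\Pi/\ell)(-2\Theta)\to\Pi/\ell$. We get an $Sp_4$-equivariant extension
$$
0\to\cO(-H)\to\cE\to\cO(H-3\Theta)\to0.
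$$
Let $X'=\PP(\cE)$ be the bundle of lines in $\cE$. Let $\Sigma\cong F$ be the section given by $\cO(-H)$.

Where $z\ne0$ we have $\cE=\Pi$. So $\{z\ne0\}-\Sigma$ is the variety of pairs $(\ell,\ell')$ of non-orthogonal lines in $\C^4$. This is $Sp_4/(\G_m\times SL_2)=SO_5/GL_2$. Thus $X'$ is a smooth spherical sixfold.

\begin{lem}
The system $|-K_{X'}|$ defines a birational morphism $X'\to X\subset\PP V$. It contracts $\Sigma$ to a subvariety $W\cong\PP^3$, embedded by the complete system of quartics.
\end{lem}
\begin{proof}
Let $\xi=c_1(\cO_{\PP(\cE)}(1))$. Since $c_1(\cE)=-3\Theta$,
$$
-K_{X'}=-K_F+2\xi+c_1(\cE)=2(\xi+H).
$$
The direct image of $\cO(\xi+H)$ on $F$ is $\cE^*(H)$, and we have
$$
0\to\cO(3\Theta)\to\cE^*(H)\to\cO(2H)\to0.
$$
Both ends are globally generated, and $H^1(F,\cO(3\Theta))=0$ by Bott's theorem. So $|\xi+H|$ has no base points, and it restricts on $\Sigma$ to the complete system $|2H|$. Hence $|-K_{X'}|$ has no base points and restricts to $|4H|$.

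The maps $\ell\to\C^4$ and $\cO(-\xi)\to\cE\to\Pi\to\C^4$ give sections of $\cO(\xi+H)$. On the open orbit they define the Segre embedding of the pair $(\ell,\ell')$. So the morphism is birational.
\end{proof}

\begin{lem}
The group $G=\Aut^0X'$ preserves $W$ and has no nontrivial characters.
\end{lem}
\begin{proof}
The morphism $X'\to X$ is $G$-equivariant and contracts only finitely many divisors. So $G$ preserves $\Sigma$ and $W$.

Choose a Levi subgroup of $G$ containing the image of $Sp_4$. Its connected center commutes with $Sp_4$, so it acts on $Sp_4/(\G_m\times SL_2)$ by equivariant automorphisms. These form a finite group, because $\G_m\times SL_2$ contains a maximal torus. Hence the Levi subgroup is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have $\cO_W(1)\cong\omega_W^{-1}$. The $G$-linearizations of the two sides differ by a character, so they agree. By \cite{LY}, the periods of the quartic surfaces $Y_f\cap W$ therefore solve $\tau(\hat W,V,\hat G,(0;1))$. For general $f$ they span a space of dimension $21$, the dimension of the vanishing cohomology of a smooth quartic \cite[Proposition 6.3]{BHLSY}.

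By Corollary \ref{boundary}, this space lies in $\Sol_f$ and meets the chain integrals only in $0$. By Theorem \ref{general}, the chain integrals span a space of dimension $\dim H_6(U_f,\partial U_f)$.
\end{proof}

\end{document}
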